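\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of the eigenvalue ratio bound]{A short proof of the dimension-free\\ upper bound for eigenvalue ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that $\lambda_k\leq 641k^2\lambda_1$ on closed weighted Riemannian manifolds with nonnegative Bakry-\'Emery Ricci curvature, by combining an improved Cheeger inequality with the Buser-Ledoux inequality. We give a direct proof that uses neither, and obtain the constant $268$. It applies the min-max principle to $k+1$ explicit functions of a first eigenfunction. Curvature enters only through the integrated Bochner formula.
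\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold carrying a probability measure $d\mu=e^{-V}d\mathrm{vol}_M$ with $V\in C^2(M)$. We write $\Delta_\mu=\Delta-\nabla V\cdot\nabla$ for the weighted Laplacian, $\Ric_\mu=\Ric+\Hess V$ for the Bakry-\'Emery Ricci tensor, and
\[
0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots
\]
for the eigenvalues of $-\Delta_\mu$, repeated according to multiplicity. The purpose of this note is to give a short proof of the following estimate.

\begin{thm}\label{thm:main}
If $\Ric_\mu\geq0$, then for every $k\geq1$,
\begin{equation}\label{eq:main}
\lambda_k\leq(1+27\pi^2k^2)\,\lambda_1\leq268\,k^2\lambda_1.
\end{equation}
\end{thm}

Funano and Shioya \cite{FS} discovered that $\lambda_k/\lambda_1$ can be bounded in terms of $k$ alone, and Funano \cite{Funano} gave a bound exponential in $k$. The quadratic bound is due to Liu \cite[Theorem 1.1]{Liu}, with the constant $(16e/(e-1))^2\approx640.7$, so Theorem \ref{thm:main} contains his result. De Luca, De Ponti, Mondino and Tomasiello \cite{DDMT} followed Liu's route on $\mathrm{RCD}(0,\infty)$ spaces and reached $128\pi\approx402.1$. For the Neumann problem on convex Euclidean domains, the best bound is conjectured to be $k^2$; Tang and Zhang \cite{TZ} recently confirmed this for $k=2,3$. Our constant is not claimed to be sharp, but the exponent of $k$ is.

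\begin{example}[cf.\ \cite{Liu}]
A circle has $\lambda_{2m}=m^2\lambda_1$. For any given $m$, the same holds for its product with a sufficiently small flat torus of any dimension.
\end{example}

The argument also recovers Liu's solution of a conjecture of Funano and Shioya, with the new constant.

\begin{thm}\label{thm:alex}
The estimate \eqref{eq:main} holds on every compact finite-dimensional Alexandrov space of nonnegative curvature.
\end{thm}

\subsection{An approach via the first eigenfunction}

Fix a real eigenfunction $u$ for $\lambda_1$ with $\|u\|=1$, where $\|\cdot\|$ is the norm of $L^2(\mu)$, and put
\[
w:=\min\{|u|,|\nabla u|\},\qquad \omega:=\|w\|.
\]
Since $u^2$ is not constant, $\omega>0$. We compare both $\lambda_k$ and $\lambda_1$ with $\omega$. The first comparison needs no curvature assumption.

\begin{thm}\label{thm:upper}
For every $k\geq1$, we have $\lambda_k\leq\lambda_1+\pi^2k^2\lambda_1^2/\omega^4$.
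\end{thm}

\begin{thm}\label{thm:lower}
If $\Ric_\mu\geq0$, then $\lambda_1\leq\omega^2+2\lambda_1\omega$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiplying the metric by a constant, with $\mu$ fixed, affects neither the hypothesis nor the ratio $\lambda_k/\lambda_1$. So assume $\lambda_1=1/3$, and define $\omega$ in this metric. Theorem \ref{thm:lower} reads $1\leq3\omega^2+2\omega$, which means $\omega\geq1/3$. Hence $\lambda_1/\omega^4\leq27$, and Theorem \ref{thm:upper} gives \eqref{eq:main}.
\end{proof}

Liu's proof passes through the Cheeger constant. On one side it establishes a manifold version of the improved Cheeger inequality of Kwok, Lau, Lee, Oveis Gharan and Trevisan \cite{KLLOT}, using the co-area inequality and an inductively constructed step function approximation. On the other it quotes Ledoux's dimension-free Buser inequality \cite{Ledoux}, which rests on heat semigroup gradient estimates. None of these tools is needed for Theorem \ref{thm:main}. Theorem \ref{thm:upper} comes from the test functions $u\cos(\pi jG(u)/\omega^2)$, $0\leq j\leq k$, where $G$ is the distribution function of $u$ under $w^2\mu$. Theorem \ref{thm:lower} comes from testing the eigenvalue equation with one function.

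Several ingredients have precedents. Bounding $\lambda_k$ by functions of $u$, adapted to levels that divide some mass evenly, is an idea of \cite{KLLOT,Liu}. Multiplying an eigenfunction by auxiliary functions, as in \eqref{eq:product} below, is the classical device of Payne, P\'olya and Weinberger \cite{PPW}. Lemma \ref{lem:level} is the familiar integration of an equation over superlevel sets (see \cite{Talenti}); Kwok, Lau and Lee \cite{KLL} use a discrete form of it to prove Cheeger-type inequalities on graphs. The work closest in spirit is \cite{TZ}, where Bochner's formula is combined with polynomials in $u$ of degree at most three. What we add is the weight $w$, together with the two choices of test functions.

\subsection{Applications}
The estimates for multi-way isoperimetric constants and for the observable diameter in \cite[Section 4]{Liu} are deduced from the ratio bound, so \eqref{eq:main} may be substituted there. In Section \ref{sec:ext} we treat negative lower curvature bounds and prove Theorem \ref{thm:alex}.

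\section{Preliminaries}\label{sec:prelim}

From now on $\lambda:=\lambda_1$. Elliptic regularity gives $u\in C^2(M)$, so the function $v:=|\nabla u|$ is Lipschitz. For every $f\in W^{1,2}(\mu)$,
\begin{equation}\label{eq:weak}
\int_M\langle\nabla u,\nabla f\rangle\,d\mu=\lambda\int_Muf\,d\mu.
\end{equation}
In particular, $\int_Mu\,d\mu=0$ and $\|v\|^2=\lambda$. If $h$ is Lipschitz, then $|\nabla(uh)|^2=\langle\nabla u,\nabla(uh^2)\rangle+u^2|\nabla h|^2$, and \eqref{eq:weak} yields
\begin{equation}\label{eq:product}
\|\nabla(uh)\|^2=\lambda\|uh\|^2+\int_Mu^2|\nabla h|^2\,d\mu.
\end{equation}
We use the min-max principle in this form: if $\|\nabla f\|^2\leq\Lambda\|f\|^2$ for all $f$ in a $(k+1)$-dimensional subspace of $W^{1,2}(\mu)$, then $\lambda_k\leq\Lambda$.

The next two lemmas are standard. The first is our only use of curvature.

\begin{lemma}\label{lem:bochner}
If $\Ric_\mu\geq0$, then $\|\nabla v\|\leq\lambda$.
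\end{lemma}

\begin{proof}
The integrated Bochner formula (see \cite{BGL}) states that
\begin{equation}\label{eq:bochner}
\int_M(\Delta_\mu f)^2\,d\mu=\int_M\bigl(|\Hess f|^2+\Ric_\mu(\nabla f,\nabla f)\bigr)\,d\mu
\end{equation}
for smooth $f$, and hence by approximation for $f\in C^2(M)$. Take $f=u$ and use that $|\nabla v|\leq|\Hess u|$ almost everywhere.
\end{proof}

\begin{lemma}\label{lem:level}
The function $T(t):=\lambda\int_{\{u>t\}}u\,d\mu$ is bounded and nonnegative, and $|t|\,T(t)\leq\lambda$ for all $t\in\R$. For every Borel function $\varphi\geq0$,
\begin{equation}\label{eq:level}
\int_M\varphi(u)\,v^2\,d\mu=\int_\R\varphi(t)\,T(t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ has mean zero, $T(t)/\lambda$ is the integral of $|u|$ over $\{u>t\}$ when $t\geq0$, and over $\{u\leq t\}$ when $t<0$. In either case $|t|\leq|u|$ on the set in question, which gives the first assertion. For $\varphi\in C_c(\R)$, the identity \eqref{eq:level} follows from \eqref{eq:weak} with $f=\int_{-\infty}^u\varphi(t)\,dt$ and Fubini's theorem. Thus $T\,dt$ is the image of the measure $v^2\mu$ under $u$, and \eqref{eq:level} holds in general.
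\end{proof}

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:lower}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\ell:=\omega^2$ and
\[
G(t):=\int_{\{u\leq t\}}w^2\,d\mu.
\]
This function increases from $0$ to $\ell$. Because $w\leq v$, \eqref{eq:level} gives $G(t)-G(s)\leq\int_s^tT$ for $s<t$. Hence $G$ is Lipschitz, $0\leq G'\leq T$ almost everywhere, and $G'\,dt$ is the image of $w^2\mu$ under $u$. The chain rule $\nabla(G\circ u)=G'(u)\nabla u$ holds almost everywhere; note that by \eqref{eq:level}, $\nabla u$ vanishes almost everywhere on the preimage of any null set.

Let $H$ be a linear combination of the functions $\cos(\pi js/\ell)$, $0\leq j\leq k$, and set $h:=H(G(u))$. Because $w\leq|u|$,
\begin{equation}\label{eq:mass}
\|uh\|^2\geq\int_Mh^2w^2\,d\mu=\int_\R H(G)^2\,G'\,dt=\int_0^\ell H^2\,ds.
\end{equation}
In particular the map $H\mapsto uh$ is injective, so these products form a space of dimension $k+1$. Next, Lemma \ref{lem:level} gives $t^2G'T\leq(tT)^2\leq\lambda^2$ and
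\[
\int_Mu^2|\nabla h|^2\,d\mu=\int_\R t^2H'(G)^2\,(G')^2\,T\,dt
\leq\lambda^2\int_\R H'(G)^2\,G'\,dt=\lambda^2\int_0^\ell(H')^2\,ds.
\]
By orthogonality of the cosines and of the sines on $[0,\ell]$, we have $\int_0^\ell(H')^2\leq(\pi k/\ell)^2\int_0^\ell H^2$. Together with \eqref{eq:product} and \eqref{eq:mass}, this shows that
\[
\|\nabla(uh)\|^2\leq\Bigl(\lambda+\frac{\pi^2k^2\lambda^2}{\ell^2}\Bigr)\|uh\|^2.
\]
The min-max principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider the Lipschitz function
\[
f:=(u-v)_+-(-u-v)_+=\operatorname{sgn}(u)\,(|u|-w).
\]
On the set $\{|u|>v\}$ we have $w=v$ and $\nabla f=\nabla u-\operatorname{sgn}(u)\nabla v$. Outside it, $f=0$ and so $\nabla f=0$ almost everywhere. Therefore
\[
uf=u^2-|u|w,\qquad\langle\nabla u,\nabla f\rangle\leq w^2+w|\nabla v|\quad\text{a.e.}
\]
Insert these into \eqref{eq:weak} and apply the Cauchy-Schwarz inequality on both sides to get
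\begin{equation}\label{eq:key}
\lambda(1-\omega)\leq\omega^2+\omega\|\nabla v\|.
\end{equation}
By Lemma \ref{lem:bochner}, the last term is at most $\lambda\omega$.
\end{proof}

This finishes the proof of Theorem \ref{thm:main}.

\section{Extensions}\label{sec:ext}

\subsection{Negative lower curvature bounds}
An estimate of the following kind, with larger constants, appears in \cite{DDMT}.

\begin{thm}
If $\Ric_\mu\geq-K$ with $K\geq0$, then for every $k\geq1$,
\[
\lambda_k\leq\lambda_1+27\pi^2k^2\Bigl(\lambda_1+\frac K2\Bigr).
\]
\end{thm}

\begin{proof}
Now \eqref{eq:bochner} gives $\|\nabla v\|^2\leq\lambda(\lambda+K)$. Setting $2\sigma:=\lambda+\sqrt{\lambda(\lambda+K)}$, we obtain $\lambda\leq\omega^2+2\sigma\omega$ from \eqref{eq:key}. A rescaling of the metric multiplies $K$, $\sigma$ and all the eigenvalues by a common factor, so we may assume $\lambda=3\sigma^2$. Then $\omega\geq\sigma$, and
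\[
\frac{\lambda^2}{\omega^4}\leq9=\frac{27\sigma^2}{\lambda}=\frac{27}{4}\bigl(\sqrt\lambda+\sqrt{\lambda+K}\bigr)^2\leq27\Bigl(\lambda+\frac K2\Bigr).
\]
Apply Theorem \ref{thm:upper}.
\end{proof}

\subsection{Alexandrov spaces}
Let $X$ be a compact finite-dimensional Alexandrov space of nonnegative curvature, and let $\mu$ be its normalized Hausdorff measure. We need the following published facts.

The energy $\|\nabla f\|^2$ is a strongly local Dirichlet form on $W^{1,2}(X)$ whose generator has discrete spectrum \cite{KMS}, and the eigenfunctions are Lipschitz \cite[Theorem 4.4]{GKO}. The gradient obeys the product rule and the chain rule for Lipschitz functions of one variable, and $\nabla f=0$ almost everywhere on $\{f=0\}$ \cite[Chapter I]{BH}. Finally, $X$ is an $\mathrm{RCD}(0,\infty)$ space \cite{Petrunin,GKO}, so by Savar\'e's theorem \cite{Savare} its heat semigroup satisfies
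\begin{equation}\label{eq:grad}
|\nabla P_tf|\leq P_t|\nabla f|\quad\text{a.e., for all Lipschitz $f$ and all $t>0$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
Only Lemma \ref{lem:bochner} requires a new argument. Taking $f=u$ in \eqref{eq:grad} gives $e^{-\lambda t}v\leq P_tv$, whence
\[
\frac1t\int_Xv\,(v-P_tv)\,d\mu\leq\frac{1-e^{-\lambda t}}{t}\,\|v\|^2\leq\lambda^2.
\]
Letting $t\downarrow0$, we conclude from the spectral theorem that $v\in W^{1,2}(X)$ and $\|\nabla v\|\leq\lambda$. The function $f$ in the proof of Theorem \ref{thm:lower} therefore lies in $W^{1,2}(X)$, and that proof applies; in particular $\omega>0$. The proofs of Lemma \ref{lem:level}, Theorem \ref{thm:upper} and Theorem \ref{thm:main} use only \eqref{eq:weak}, the calculus rules above, the min-max principle and rescaling, so they carry over unchanged.
\end{proof}

\end{document}
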